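\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathsf A}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Metric dependence of $(d+d^c)$-harmonic forms]{On the metric dependence of the spaces of $(d+d^c)$-harmonic forms on almost Hermitian manifolds}
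\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all the values taken by the numbers $h^k_{d+d^c}$ of a compact almost complex $4$-manifold as the compatible metric varies. For every non-integrable structure, $h^3_{d+d^c}$ takes exactly the non-negative integer values that are at least $b_1+1-b^++h^-_J$. Hence the numbers $h^k_{d+d^c}$ are all metric independent if and only if the structure is integrable. We also determine, in every dimension, the degrees in which metric independence always holds.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,J)$ be a compact connected almost complex $2m$-manifold and let $d^c=J^{-1}dJ$. To a compatible metric, Sillari and Tomassini \cite{ST1} associate the spaces of \emph{$(d+d^c)$-harmonic forms}
\[
\cH^k_{d+d^c}=\{\alpha\in A^k: d\alpha=0,\ d^c\alpha=0,\ (dd^c)^*\alpha=0\}.
\]
They are the kernels of a fourth-order elliptic Laplacian, and their complex dimensions are denoted by $h^k_{d+d^c}$. For integrable $J$ these are sums of Bott-Chern numbers, so the metric plays no role.

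Kodaira and Spencer asked whether the dimensions of the spaces of $\db$-harmonic forms remain metric independent without integrability \cite[Problem 20]{Hi}. Holt and Zhang found counterexamples on the Kodaira-Thurston manifold \cite{HZ1,HZ2}. The corresponding problem for $d$ and $d^c$ is raised in \cite{ST2}.

\begin{quote}
For which $J$ and $k$ does $h^k_{d+d^c}$ depend on the compatible metric?
\end{quote}

There is no dependence for $k=0,1,2m$ \cite{ST1}. In dimension $4$, the main theorem of \cite{ST2} gives $h^2_{d+d^c}=b^-+1+h^-_J$ for every metric, where $h^-_J$ is the dimension of the space of closed $J$-anti-invariant $2$-forms. The number $h^3_{d+d^c}$ is left undetermined. It equals $b_1$ for almost K\"ahler metrics \cite{ST1,ST2}, and, as far as we recall, its metric independence is conjectured in \cite{ST3}. Our main result computes its whole range for every $J$. Set
\[
\iota_J:=b_1+1-b^++h^-_J .
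\]

\begin{thmx}\label{thm:A}
Let $(M,J)$ be a compact connected almost complex $4$-manifold.
\begin{itemize}
\item[(i)] If $J$ is integrable, then $h^3_{d+d^c}=\iota_J$ for every compatible metric.
\item[(ii)] If $J$ is not integrable, then the values of $h^3_{d+d^c}$ on smooth compatible metrics are exactly the integers $n\ge\max\{0,\iota_J\}$. The least value is taken on an open dense set of metrics.
\end{itemize}
In particular, the numbers $h^k_{d+d^c}$ are all metric independent if and only if $J$ is integrable.
\end{thmx}

Part (i) agrees with the Bott-Chern diamond in \cite{ST2}; the new statement is (ii). The closest earlier result is due to Holt \cite{Ho}, and concerns the kernel of the $\partial,\db$ Bott-Chern Laplacian. By Fourier analysis on the Kodaira-Thurston manifold, he shows that $h^{2,1}_{BC}$ can vary with the metric, and that it becomes arbitrarily large as $J$ varies. In Theorem \ref{thm:A} the structure $J$ is fixed and arbitrary.

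Our second result shows that the theorem of \cite{ST2} on $h^2_{d+d^c}$ has no analogue in any other degree or dimension.

\begin{thmx}\label{thm:B}
Let $m\ge2$ and $0\le k\le 2m$. The number $h^k_{d+d^c}$ is metric independent on every compact almost complex $2m$-manifold if and only if $k\in\{0,1,2m\}$ or $(m,k)=(2,2)$.
\end{thmx}

In section \ref{sec:fred} we express $h^3_{d+d^c}$ through a Fredholm pairing that makes sense for bounded measurable metrics. In section \ref{sec:local} we construct, near any point where $J$ is not integrable, such a metric for which the adjoint equation has a compactly supported solution. In section \ref{sec:trans} we place many of these solutions in disjoint balls and prove the transversality needed to pass to smooth metrics. Section \ref{sec:high} deals with higher dimensions. The numbers $h^k_{d+d^\Lambda}$ of \cite{ST2} are not considered.

Several ideas are borrowed. The failure of unique continuation for rough coefficients goes back to Pli\'s \cite{Pl} and Miller \cite{Mi}. Corrugations, and differential right inverses of underdetermined operators, are as in Gromov \cite{Gr}. Preserving a multiplicity by transversality is the method of Colin de Verdi\`ere \cite{CdV}.

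\section{Preliminaries}

Until section \ref{sec:high}, $M$ has dimension $4$ and dimensions of vector spaces are real. We write $d=\mu+\partial+\db+\bar\mu$, so that $\db^2=-\bar\mu\partial$ on functions. The tensor $\bar\mu$ has the same zeros as the Nijenhuis tensor $N_J$. A \emph{metric} is a positive real $(1,1)$-form $\omega$. A \emph{bounded metric} is a measurable one lying between two smooth metrics. Pointwise norms refer to a fixed smooth metric.

For a $(0,2)$-form $\sigma$, let
\[
D\sigma:=(d(\sigma+\bar\sigma))^{1,2}=\partial\sigma+\bar\mu\bar\sigma .
\]
The operator $D$ has injective symbol, so $D\colon W^{1,2}\to L^2$ has closed range. If $\Theta$ is a nowhere zero local $(0,2)$-form, there are $(1,0)$-forms $\kappa,\nu$ with
\begin{equation}\label{eq:D}
\begin{split}
D(s\Theta)&=(\partial s+s\kappa+\bar s\nu)\wedge\Theta,\\
dD(s\Theta)&=d(\bar s\,\nu\wedge\Theta)-d(s\,\bar\nu\wedge\bar\Theta).
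\end{split}
\end{equation}
The second formula follows from $d^2(s\Theta)=0$, and shows that $dD$ has order one. The form $\nu$ has the same zeros as $N_J$.

For $(1,0)$-forms define $\{\phi,\phi'\}$ by $\phi\wedge\phi'=\{\phi,\phi'\}\bar\Theta$. Given $b=\db f$, put
\[
Q(s):=\{\bar b,\partial s+s\kappa+\bar s\nu\},\qquad Ps:=\Im Q(s).
\]
Thus $\bar b\wedge D(s\Theta)=Q(s)\,\bar\Theta\wedge\Theta$, and $\bar\Theta\wedge\Theta>0$. For real $u,v$ we write $P(u+iv)=P_1u+P_2v$.

\begin{lemma}\label{lem:alg}
At a point, let $b\neq0$ be a $(0,1)$-form and $\beta$ a $(1,2)$-form.
\begin{itemize}
\item[(i)] If $\bar b\wedge\beta$ is real, there is a real $(1,1)$-form $\omega$ with $i\omega\wedge b=\beta$, smooth in $b$ and linear in $\beta$.
\item[(ii)] If $\bar b\wedge\beta\ge c(|b|^2+|\beta|^2)$ with $c>0$, there is a positive such $\omega$, smooth in $(b,\beta)$, with eigenvalues bounded above and below in terms of $c$.
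\item[(iii)] A $(0,1)$-form $a$ satisfies $\Re(i\bar b\wedge a\wedge\omega)=0$ for all real $(1,1)$-forms $\omega$ if and only if $a\in i\R b$.
\end{itemize}
\end{lemma}
\begin{proof}
Identify $\omega$ with the Hermitian form $i\bar a'\wedge a\wedge\omega$ in $(a,a')$, written in a unitary basis starting with $b/|b|$. The equation prescribes the first column, whose diagonal entry is $\bar b\wedge\beta/|b|^2$. Take the last entry to be $0$ in (i), and such that the determinant is $1$ in (ii). Part (iii) is immediate in this basis.
\end{proof}

\begin{lemma}\label{lem:pert}
Let $B,\dot B$ be bounded bilinear forms on a product $V\times V'$ of Hilbert spaces. Suppose that $B\colon V\to V'^*$ has closed range and finite-dimensional kernel. The dimension of this kernel does not increase under small perturbations. Suppose it is constant along $B+\tau\dot B$ for small $\tau$. Then all null vectors $a\in V$, $a'\in V'$ of $B$ extend to analytic curves of null vectors of $B+\tau\dot B$, and $\dot B(a,a')=0$.
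\end{lemma}
\begin{proof}
Split off the two null spaces of $B$. The remaining block is invertible, so the null spaces of $B+\tau\dot B$ are graphs over those of the Schur complement $\Phi(\tau)=\tau\dot B+O(\tau^2)$. The dimension is constant exactly when $\Phi\equiv0$.
\end{proof}

We also use Aronszajn's theorem \cite{Ar}. Let $\Delta$ be a real scalar elliptic operator of second order with $C^3$ coefficients on a connected open set. If a $C^2$ vector-valued function $\mathbf v$ satisfies $|\Delta\mathbf v|\le C(|\mathbf v|+|\nabla\mathbf v|)$ locally and vanishes on a non-empty open subset, then $\mathbf v=0$.

\section{The space of $(d+d^c)$-harmonic $3$-forms}\label{sec:fred}

In this section we reduce Theorem \ref{thm:A} to the construction of suitable bounded metrics.

Let $H$ be the space of $L^2$ forms of type $(0,1)$. Consider its closed subspaces
\[
Z=\{a\in H:\db a+\bar\mu\bar a=0\},\qquad Y=\{\db f:f\in W^{1,2}(M,\C)\}.
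\]
By Stokes' theorem, $a\in Z$ if and only if $\Re\int\bar a\wedge D\sigma=0$ for all $\sigma$. For a real $(1,1)$-form $\omega$ with $L^\infty$ coefficients, let
\[
\langle a,b\rangle_\omega=\int_M i\bar b\wedge a\wedge\omega,\qquad B_\omega=\Re\langle\cdot,\cdot\rangle_\omega .
\]
If $\omega$ is a bounded metric, $B_\omega$ is an inner product on $H$. The null spaces of its restriction to $Z\times Y$ are
\begin{align*}
\cK(\omega)&=\{a\in Z: d(\omega\wedge a)=0\},\\
\cC(\omega)&=\{b\in Y: i\omega\wedge b=D\sigma\text{ for some }\sigma\in W^{1,2}\}.
\end{align*}
The systems for $a$ and for $(f,\sigma)$ are elliptic of Dirac type. Where $\omega$ is $C^r$ with $r$ large, their solutions are $C^{r-2}$, and Aronszajn's theorem applies to $a$.

\begin{lemma}\label{lem:h3}
For a smooth metric, $h^3_{d+d^c}=\dim\cK(\omega)$.
\end{lemma}
\begin{proof}
It suffices to consider real $3$-forms, which we write as $*\alpha$ with $\alpha=a+\bar a$. Such a form is $d$-closed and $d^c$-closed exactly when its $(1,2)$-part, a constant multiple of $\omega\wedge a$, is closed. It is $(dd^c)^*$-closed exactly when $dJd\alpha=0$, that is, when the anti-invariant part $\psi$ of $d\alpha$ is closed. In that case $\|\psi\|^2=\int\psi\wedge d\alpha=0$. Finally, $\psi=0$ means $a\in Z$.
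\end{proof}

\begin{lemma}\label{lem:fred}
For a bounded metric, the $B_\omega$-orthogonal projections $\Pi_Y,\Pi_Z$ differ by a compact operator. The map $B_\omega\colon Z\to Y^*$ is Fredholm, and
\[
\dim\cK(\omega)-\dim\cC(\omega)=\iota_J .
\]
\end{lemma}
\begin{proof}
The operator $a\mapsto\db a+\bar\mu\bar a$ identifies $H/Z$ with a closed subspace of $W^{-1,2}$. It sends $\db f$ to $\bar\mu\partial\bar f-\bar\mu\partial f\in L^2$, so $Y\to H/Z$ is compact. Next, use a smooth metric to write $a\in Z$ as $\db f+a'$ with $\db^*a'=0$. Then $\db a'=\bar\mu\partial f-\bar\mu\bar a\in L^2$, so $\|a'\|_{W^{1,2}}\le C\|a\|_{L^2}$ and $Z\to H/Y$ is compact. Hence
\[
\Pi_Y-\Pi_Z=(1-\Pi_Z)\Pi_Y-((1-\Pi_Y)\Pi_Z)^*
\]
is compact, and $\Pi_Y|_Z$ is Fredholm.

Bounded metrics form a convex set, so we may compute the index for smooth $\omega$. The operator $a\mapsto(d(\omega\wedge a),\db a+\bar\mu\bar a)$ has the symbol of $\db^*+\db$, up to constants. Its real index is therefore $-\frac12(\chi(M)+\operatorname{sign}M)=b_1-1-b^+$. Its cokernel consists of the pairs $(f,\sigma)$ with $i\omega\wedge\db f=D\sigma$, and maps onto $\cC(\omega)$. The kernel of this map is given by $\db f=0$, $D\sigma=0$. It has dimension $2+h^-_J$, since holomorphic functions are constant by the maximum principle.
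\end{proof}

We call a bounded metric \emph{transverse} if every bilinear form on $\cK(\omega)\times\cC(\omega)$ is the restriction of $B_{\dot\omega}$ for a smooth real $(1,1)$-form $\dot\omega$.

\begin{proposition}\label{prop:smooth}
If $\omega$ is a transverse bounded metric, then every integer between $\max\{0,\iota_J\}$ and $\dim\cK(\omega)$ is the value of $h^3_{d+d^c}$ for a smooth metric.
\end{proposition}
\begin{proof}
Choose smooth metrics $\omega_n\to\omega$ almost everywhere, with uniform upper and lower bounds. Then $B_{\omega_n}(a,\cdot)\to B_\omega(a,\cdot)$ in norm for each $a$. Let $Z',Y'$ be closed complements of $\cK=\cK(\omega)$ and $\cC=\cC(\omega)$.

We claim that the blocks $B_{\omega_n}\colon Z'\to Y'^*$ are uniformly invertible for large $n$. They have index zero. So, if the claim fails, along a subsequence there are unit vectors $a_n\in Z'$ whose images tend to $0$. Any weak limit lies in $Z'$ and annihilates $Y'$ for $B_\omega$, hence is zero. By Lemma \ref{lem:fred} there are then $b_n\in Y'$ with $a_n-b_n\to0$. Thus $B_{\omega_n}(a_n,a_n)\to0$, a contradiction.

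Let $\dot\omega$ range over a small closed ball in a finite-dimensional space of smooth forms that maps isomorphically onto $(\cK\otimes\cC)^*$. Let $\Phi_n(\dot\omega),\Phi(\dot\omega)\in(\cK\otimes\cC)^*$ be the Schur complements for $\omega_n+\dot\omega$ and $\omega+\dot\omega$. The inverse blocks converge strongly, so $\Phi_n\to\Phi$ pointwise. The $\Phi_n$ are equi-Lipschitz, so the convergence is uniform.

Now $\Phi(0)=0$ and $\Phi$ is a local diffeomorphism at $0$. By Brouwer degree, any given small bilinear form equals $\Phi_n(\dot\omega)$ for some $n$ and $\dot\omega$. We can prescribe its rank, and
\[
\dim\cK(\omega_n+\dot\omega)=\dim\cK-\operatorname{rank}\Phi_n(\dot\omega).\qedhere
\]
\end{proof}

\section{Compactly supported solutions}\label{sec:local}

In this section we construct a non-zero element of $\cC(\omega)$ supported in a small ball. By Lemma \ref{lem:alg}, we may look for $f$ and $\sigma$ first and recover $\omega$ afterwards.

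\begin{proposition}\label{prop:local}
Let $N_J(p)\ne0$ and let $r$ be a positive integer. Every neighbourhood of $p$ contains a smooth closed ball $\bar\Omega$ centred at $p$ with the following property. There are Lipschitz $f$ and $\sigma=s\Theta$ on $M$, zero outside $\Omega$ and $C^r$ on $\Omega^*=\Omega\setminus\{p\}$, such that for $b=\db f$:
\begin{itemize}
\item[(i)] on $\Omega^*$, the function $Q(s)$ is real and $Q(s)\ge c(|b|^2+|D\sigma|^2)>0$ for a constant $c$;
\item[(ii)] on a non-empty open subset of $\Omega^*$, $P$ has a right inverse which is a differential operator with smooth coefficients.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: the model.} Take coordinates $x=(z_1,z_2)$ centred at $p$ in which $J(p)$ is the standard structure $I$. Choose an orthonormal basis of $\R^4$ in which no off-diagonal entry of $I$ vanishes; left multiplication by $(i+j+k)/\sqrt3$ on the quaternions shows that one exists. In this basis let $\sA=\operatorname{diag}(1,2,4,8)$. Put
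\[
t=1-\tfrac12\langle\sA x,x\rangle,\qquad \Omega=\{t>0\},\qquad b_0=t_{z_2}\,d\bar z_1-t_{z_1}\,d\bar z_2 .
\]

Since $\bar\mu(p)\neq0$, there is $f_0$ with $\db f_0=0$ and $-\bar\mu\partial f_0=\db_Ib_0$ at $p$. As $\db^2=-\bar\mu\partial$, the linear part of $\db f_0$ differs from $b_0$ by a $\db_I$-closed linear form. Adding a quadratic polynomial to $f_0$, we obtain $f$ with $\db f=b_0+O(|x|^2)$. Choose $\Theta$ with $\Theta(p)=d\bar z_1\wedge d\bar z_2$. After multiplying it by an affine function, we may assume $(D\Theta)(p)=0$.

Pull back by $x\mapsto\eps x$, and divide $f$ and $\Theta$ by $\eps^2$. On $\bar\Omega$, the differences $J-I$, $\Theta-d\bar z_1\wedge d\bar z_2$, $b-b_0$ and the forms $\kappa,\nu$ are now $O(\eps)$ in every $C^l$. Moreover, $b-b_0$ vanishes to second order at $0$, and $\kappa+\nu$ vanishes at $0$. At $\eps=0$,
\begin{equation}\label{eq:model}
Q(s)=-\tfrac14(\sA x-i\,I\sA x)\cdot\nabla s,\qquad Q(t)=\tfrac14|\sA x|^2 .
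\end{equation}

\emph{Step 2: a right inverse.} The differences of distinct eigenvalues of $\sA$ are pairwise distinct. Hence the Lie algebra generated by $\sA$ and $I\sA$ contains all off-diagonal elementary matrices. Since $\operatorname{tr}\sA\ne0$, it is $\mathfrak{gl}_4(\R)$.

By \eqref{eq:model}, at $\eps=0$ the formal adjoints $P_1^*,P_2^*$ and finitely many of their iterated commutators therefore span all the operators $\mathsf Bx\cdot\nabla+\operatorname{tr}\mathsf B$, $\mathsf B\in\mathfrak{gl}_4(\R)$. At each $x\neq0$ these span the five-dimensional space of first-order scalar operators.

This spanning property persists for small $\eps$. It does so uniformly on dyadic shells around $0$ rescaled to unit size, where $P$ is $O(\eps)$-close to the model in every $C^l$. So we can write $1$ as a combination of these operators, choosing the coefficients of least norm. This gives $1=R_1P_1^*+R_2P_2^*$ on $\bar\Omega\setminus\{0\}$ for differential operators $R_1,R_2$. Then $R=R_1^*+iR_2^*$ satisfies $PR=1$. Uniformly in $\eps$, it preserves the family of estimates $|\nabla^lg|\le C_l|x|^{2-l}$, $l\ge0$.

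\emph{Step 3: the core.} Let $S(t)=\exp(-1/(t-\frac14))$ for $t>\frac14$, and $S=0$ otherwise, so that $S\le S'$. On $\{0\le t\le\frac34\}$ choose $\phi=O(\eps)$ with $e^{i\phi}\{\bar b,\partial t\}>0$. Write $e^{i\phi}\{\bar b,\partial\,\cdot\}=X_1+iX_2$ with real vector fields. Then $X_1t\ge c>0$ and $X_2t=0$. For real $q$,
\[
Q(e^{i\phi}(S+iq))=S'X_1t-X_2q+iX_1q+c_1S+c_2q,
\]
where $c_1,c_2=O(\eps)$ in every $C^l$. The vanishing of the imaginary part is a linear ODE for $q$ along $X_1$. Its solution with $q=0$ on $\{t\le\frac14\}$ is $O(\eps)$ in every $C^l$. It also satisfies $|q|+|dq|\le C\eps S$, because $S$ is increasing. So the real part is positive for $t>\frac14$.

Use a cut-off to interpolate between $e^{i\phi}(S+iq)$ on $\{t\le\frac12\}$ and $S$ on $\{t\ge\frac34\}$, and call the result $\tilde s$. The function $P\tilde s$ is supported in $\{t\ge\frac12\}$, is $O(\eps)$ in every $C^l$, and vanishes to second order at $0$. Set $s_c=\tilde s-RP\tilde s$. Then $Ps_c=0$, and on $\{t\ge\frac12\}$
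\[
Q(s_c)=\tfrac14S'|\sA x|^2+O(\eps|x|^2),\qquad |b|+|D(s_c\Theta)|=O(|x|).
\]
We now fix $\eps$ small. Then $s_c$ vanishes for $t\le\frac14$, and $Q(s_c)>0$ for $\frac14<t<1$.

\emph{Step 4: corrugations.} Let $\cB$ be the algebra of smooth functions $u$ on $\{0<t<\frac23\}$ such that every $t^{|\alpha|}\partial^\alpha u$ is bounded. Let $\cL u=t\{\partial u,\partial t\}$. We claim that there are $G,\lambda\in\cB$ with
\begin{equation}\label{eq:G}
\cL G=e^{-\lambda},\qquad G=\bar f\ \text{ for }t\ge\tfrac14 .
\end{equation}

Let $\mathsf m(\tau)$ be the mean of $e^{i\tau\cos y}$ over $y$. This is the Bessel function of order zero; let $\tau_0$ be its first positive zero. Choose a smooth $\tau\colon\C\to[0,\tau_0]$, zero near $w=0$ and equal to $\tau_0$ for $|w|\ge\frac14$. With $\rho=2+|w|^2$, put
\[
\Gamma(w,y)=\rho\int_0^y\big(e^{i\tau(w)\cos y'}-\mathsf m(\tau(w))\big)\,dy' .
\]
This is periodic in $y$ and vanishes for $w$ near $0$. Checking $|w|\le\frac14$ and $|w|\geq\frac14$ separately gives $|1-w-\rho\,\mathsf m(\tau(w))|<\rho$. Hence $1-w+\Gamma_y$ has a smooth logarithm, periodic in $y$.

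Let $e=\chi(t)\{\partial\bar f,\partial t\}$, where $\chi\geq0$ equals $1$ near $t=0$ and vanishes for $t\ge\frac18$. Then $\ell_0=\cL\bar f+e$ has a logarithm in $\cB$. By partitions of unity, write $e$ as a finite sum of functions $e_j\in\cB$ with two properties:
\begin{itemize}
\item $e_j$ is supported in a union of disjoint shells $t\simeq2^{-n}$, with all $n$ of the same parity;
\item some real coordinate $x_l$ has $|\{\partial x_l,\partial t\}|\ge c$ near the support of $e_j$.
\end{itemize}
Put $y_j=2^nx_l$ on the $n$-th shell. Then $|\cL y_j|$ is bounded below, and all derivatives of $y_j$ of positive order satisfy the bounds defining $\cB$. Starting from $G_0=\bar f$, define
\[
G_j=G_{j-1}+\frac{\ell_{j-1}}{k\,\cL y_j}\,\Gamma\Big(\frac{e_j}{\ell_{j-1}},ky_j\Big),\qquad \ell_j=\cL G_j+\sum_{j'>j}e_{j'} .
\]
Then $\ell_j=\ell_{j-1}(1-w+\Gamma_y+O(1/k))$ uniformly, where $w=e_j/\ell_{j-1}$. If $k$ is chosen large at each step, then $G_j\in\cB$ and $\ell_j$ has a logarithm in $\cB$. The last $G_j$ satisfies \eqref{eq:G}.

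\emph{Step 5: decay at the boundary.} Let $0<t_0<\frac14$. Choose a smooth $\theta(t)\in[0,\frac12]$, equal to $\frac12$ near $0$ and to $0$ for $t\ge t_0$. Define $\phi_1(t)$ by $t\phi_1'=\theta$ and $\phi_1(t_0)=0$. For a constant $K$ and a real function $\vartheta$ with $|\vartheta|\le1$, put $w=\lambda+i\vartheta$ and
\[
\Psi=e^{K\phi_1+\theta w},\qquad F=G\Psi,\qquad s_t=t^Ke^w/\Psi .
\]
We replace $f$ by $\bar F$ on $\{0<t\le\frac12\}$. This does not change $f$ where $t\ge\frac14$.

With $\eta=K\partial\log t+\partial w$ and $\varkappa=\kappa+e^{-2i(1-\theta)\Im w}\nu$, we have
\[
Q(s_t)=t^Ke^w\{\partial G+G\theta\eta+Gw\,\partial\theta,\ (1-\theta)\eta-w\,\partial\theta+\varkappa\}.
\]
Since $\{\eta,\eta\}=0$ and $\{\partial\theta,\partial t\}=0$, equation \eqref{eq:G} gives
\begin{equation}\label{eq:tail}
\begin{split}
t^{2-K}Q(s_t)&=K\,\mathsf c(x,\vartheta)+t\,\mathsf V(x,\vartheta)\cdot\nabla\vartheta+\mathsf g(x,\vartheta),\\
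\mathsf c&=e^{i\vartheta}\big(1-\theta+t\theta\,e^\lambda G\{\partial t,\varkappa\}\big).
\end{split}
\end{equation}
The coefficients $\mathsf c,\mathsf V,\mathsf g$ do not depend on $K$. Together with their $\vartheta$-derivatives, they lie in $\cB$ uniformly in $\vartheta$.

The function $e^\lambda G\{\partial t,\varkappa\}$ and its $\vartheta$-derivative are bounded independently of $t_0$. So we can fix $t_0$ such that $\Re\mathsf c\ge\frac18$ and $\partial_\vartheta\Im\mathsf c\ge\frac18$, and such that $\Im\mathsf c$ vanishes at some $\vartheta_0\in\cB$ with $|\vartheta_0|\le\frac12$. Put $\vartheta=\vartheta_0+v$ and divide the imaginary part of \eqref{eq:tail} by $\Im\mathsf c/v\geq\frac18$. The equation $Ps_t=0$ becomes
\begin{equation}\label{eq:damped}
Kv+t\,X(x,v)\cdot\nabla v=g(x,v),
\end{equation}
where $X,g$ are real and satisfy bounds of the same kind. We cut off $X,g$ between $t=\frac12$ and $t=\frac23$, so that they are defined on all of $\Omega$.

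Fix $l$ and let $\|v\|_l=\max_{|\alpha|\le l}\sup t^{|\alpha|}|\partial^\alpha v|$. If $\|v'\|_l\le\frac12$, the field $tX(x,v'(x))$ has a complete flow $\varphi_\tau$ on $\Omega$. By Gronwall's inequality, $\|u\circ\varphi_\tau\|_l\le Ce^{C|\tau|}\|u\|_l$, with $C$ independent of $v'$ and $K$. Hence, for large $K$,
\[
v=\int_0^\infty e^{-K\tau}\,g(\cdot,v')\circ\varphi_{-\tau}\,d\tau
\]
solves \eqref{eq:damped} with coefficients frozen at $v'$, and $\|v\|_l\le C/(K-C)\le\frac12$. Subtracting two such equations gives $\|v_1-v_2\|_0\le(C/K)\|v_1'-v_2'\|_0$. The iterates therefore converge to a solution of \eqref{eq:damped} with $\|v\|_{l-1}\le\frac12$.

For large $K$, \eqref{eq:tail} now gives $Q(s_t)\ge t^{K-2}$ on $\{0<t\le\frac12\}$. Near $t=0$ we have $\theta=\frac12$, so
\[
|F|+|s_t|=O(t^{K/2}),\qquad |dF|+|ds_t|=O(t^{K/2-1}).
\]
Thus (i) holds for $s_t$ near $\partial\Omega$, and the extensions by zero are Lipschitz.

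\emph{Step 6: gluing.} Let $\chi(t)$ equal $1$ for $t\le\frac13$ and have support in $\{t<\frac12\}$. The function $P(\chi s_t)$ is supported in $\{\frac13\le t\le\frac12\}$, where $f$ is unchanged and $PR=1$. Put
\[
s=\Lambda s_c+\chi s_t-RP(\chi s_t),\qquad \Lambda>0 .
\]
Then $Ps=0$, and for large $\Lambda$ we have $Q(s)>0$ on $\Omega^*$. The inequality in (i) holds near $0$ by Step 3, near $\partial\Omega$ by Step 5, and elsewhere by compactness. Property (ii) holds on $\{\frac14<t<1\}$. Taking $l$ large gives the stated regularity.
\end{proof}

\section{Transversality and the values of $h^3_{d+d^c}$}\label{sec:trans}

In this section we assume that $J$ is not integrable and construct transverse bounded metrics with $\dim\cC$ arbitrarily large.

We first need unique continuation for $\db f$, which does not follow from that for $(f,\sigma)$. The proof is a prolongation argument in the manner of Cartan and Kuranishi.

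\begin{lemma}\label{lem:uc}
There are a non-empty open set $O$, on which $N_J$ has no zeros, and an integer $r_0$ with the following property. Let $\omega$ be a $C^{r_0}$ metric on a connected open set $O'\subseteq O$, and let $i\omega\wedge\db f=D\sigma$ on $O'$. If $\db f$ vanishes on a non-empty open subset, then it vanishes on $O'$.
\end{lemma}
\begin{proof}
In a chart where $N_J\neq0$, regard $(f,\sigma)$ as an $\R^4$-valued function $\mathbf u$. Let $\cI$ be the left module, over smooth scalar differential operators, generated by the real components of $\mathbf u\mapsto\db f$ and $\mathbf u\mapsto D\sigma$. Let $\cI_l$ be its elements of order at most $l$, and $\mathfrak s_l(x)$ the space of their symbols of order $l$ at $x$.

Each $\dim\mathfrak s_l$ is bounded and lower semicontinuous, hence locally constant on a dense open set. By Baire's theorem, some point $x_0$ lies in all these sets. The graded module $\bigoplus_l\mathfrak s_l(x_0)\subseteq\R[\zeta]^4$ is finitely generated, so $\mathfrak s_{l+1}(x_0)=\sum_j\zeta_j\mathfrak s_l(x_0)$ for some $l\ge1$. Choose a neighbourhood $O$ of $x_0$ on which this identity holds and $\mathfrak s_0,\dots,\mathfrak s_{l+2}$ are trivial bundles. Choose $L_1,\dots,L_q\in\cI_l$ whose symbols give frames of $\mathfrak s_0,\dots,\mathfrak s_l$ on $O$.

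Consider a combination of elements of $\cI_{l+2}$ with continuous coefficients. If it has order at most $l+1$, then, by removing symbols successively, it is a combination of the $L_n$ and $\partial_jL_n$ with continuous coefficients.

Let $r_0=l+10$. Apply $d$ and $\db\circ(\omega\wedge)^{-1}$ to $i\omega\wedge\db f-D\sigma$. After normalization we obtain a second-order system $\mathcal E\mathbf u=0$, whose principal symbol is that of the scalar Laplacian $\Delta$ of $\omega$. The components of $\mathcal E$ are combinations of elements of $\cI_2$. So the previous observation applies to $\Delta L_n-L_n\mathcal E$. Hence $\mathbf v=(L_n\mathbf u)_n$ satisfies $|\Delta\mathbf v|\le C(|\mathbf v|+|\nabla\mathbf v|)$ locally.

On an open set where $\db f=0$ we also have $D\sigma=0$, hence $\mathbf v=0$. By Aronszajn's theorem $\mathbf v=0$ on $O'$. The components of $\db f$ are combinations of those of $\mathbf v$.
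\end{proof}

Fix $r\ge\max\{r_0,50\}$ and $N\geq1$ with $N+\iota_J\ge2$. Proposition \ref{prop:local}, applied with $r+20$, gives disjoint closed balls $\bar\Omega_1,\dots,\bar\Omega_N\subset O$ and forms $b_j=\db f_j$. The open set $E=M\setminus\bigcup_j\bar\Omega_j$ is connected.

Fix a smooth metric $\omega_0$. Let $\mathcal M$ be the set of bounded metrics $\omega$ such that:
\begin{itemize}
\item $b_1,\dots,b_N\in\cC(\omega)$;
\item $\omega$ is $C^r$ on $E$ and on each $\Omega_j^*$;
\item $\omega=\omega_0$ on the part of $E$ near $\partial E$.
\end{itemize}
This set is non-empty by Lemma \ref{lem:alg}(ii).

Let $Z_0,Y_0,\cK_0,\cC_0$ be the subspaces of $Z,Y,\cK,\cC$ formed by the elements vanishing on $E$. \emph{We fix $\omega\in\mathcal M$ minimizing $\dim\cK+\dim\cK_0+\dim\cC_0$.} By semicontinuity, each of the three dimensions is constant on an $L^\infty$-neighbourhood of $\omega$ in $\mathcal M$. So Lemma \ref{lem:pert} applies there, on $Z\times Y$, on $Z_0\times Y$ and on $Y_0\times Z$.

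\begin{lemma}\label{lem:rich}
Let $(V,V')$ be $(Z,Y)$ or $(Y,Z)$. For each $j$ there are $a',a''\in V'$, both $B_\omega$-orthogonal to $V_0$, and a ball $U\subset\Omega_j^*$ on which $a'\wedge b_j$ and $a''\wedge b_j$ are pointwise linearly independent over $\R$.
\end{lemma}
\begin{proof}
Write $H_E$ for the forms in $H$ that vanish outside $E$. Let $\Xi$ be a smooth $(2,0)$-form with no zeros on $\partial\Omega_j$, vanishing on the other balls. Define $\cT\colon Y\to Y$ by
\[
\langle b,\cT b'\rangle_\omega=\int_Eb\wedge b'\wedge\Xi\qquad\text{for all }b\in Y.
\]
Then $\cT$ is skew-adjoint for $B_\omega$. It is the composition of a bounded map $Y\to H_E$ with $\Pi_Y$.

The operator $\cT$ is not compact. Indeed, let $\rho$ be a defining function of $\partial\Omega_j$. Near a boundary point, choose a real function $y$ with $d\rho\wedge dy\wedge\Xi\ne0$ and a cut-off $\chi$ with small support. The functions $f_n^\pm=n^{-1/2}\chi e^{-n|\rho|\pm iny}$ tend weakly to $0$ in $W^{1,2}$. However, $\int_Edf_n^+\wedge df_n^-\wedge\Xi$ tends to $\pm i\int_{\partial\Omega_j}\chi^2dy\wedge\Xi\neq0$.

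Being skew-adjoint, $\cT$ then has non-compact square. Choose $u_n\rightharpoonup0$ in $Y$ with
\[
\int_E\cT^2u_n\wedge\cT u_n\wedge\Xi=\|\cT^2u_n\|^2\ge c>0 .
\]
The same integral over $M$ tends to $0$, by Stokes' and Rellich's theorems. So the integral over $\Omega_j$ stays away from $0$. Pointwise on $\Omega_j^*$,
\[
|u\wedge u'|\le C\big(|u\wedge b_j|\,|u'|+|u|\,|u'\wedge b_j|\big)/|b_j| .
\]
Hence there is a sequence $\gamma_n\rightharpoonup0$ in $H_E$ for which $\Pi_Y\gamma_n\wedge b_j/|b_j|$ stays away from $0$ in $L^2(\Omega_j)$.

The map $\Pi_V|_{V'}$ is Fredholm. So, after changing $\gamma_n$ within $H_E$ by $o(1)$, we can solve $\Pi_Va_n'=\Pi_V\gamma_n$ with $a'_n\in V'$ and $a_n'\rightharpoonup0$. Then $a_n'$ is orthogonal to $V_0$. By Lemma \ref{lem:fred}, $a_n'=\Pi_Y\gamma_n+o(1)$. On $\Omega_j^*$ the form $a_n'$ solves the equations of $\cK$ or of $\cC$, so it is continuous there.

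Since $\Pi_Y$ is complex linear, the sequence $i\gamma_n$ gives in the same way $a_n''=i\Pi_Y\gamma_n+o(1)$. For large $n$, the forms $a_n'\wedge b_j$ and $a_n''\wedge b_j$ are thus independent at some point, and hence on a ball.
\end{proof}

\begin{lemma}\label{lem:K0}
We have $\cK_0(\omega)=0$ and $\cC_0(\omega)=\R\langle b_1,\dots,b_N\rangle$.
\end{lemma}
\begin{proof}
Let $a$ belong to $\cK_0$ or to $\cC_0$. Fix $j$, write $b=b_j$ and $\beta=i\omega\wedge b$, and let $a',a'',U$ be given by Lemma \ref{lem:rich}, with $V=Z$ or $V=Y$ respectively.

\emph{First and second variation.} For real $u\in C_c^\infty(U)$, the variation $\dot\omega=iu\,\bar b\wedge b$ stays in $\mathcal M$, because $\dot\omega\wedge b=0$. Lemma \ref{lem:pert} gives
\begin{equation}\label{eq:first}
\Re\big(\overline{a'\wedge b}\wedge a\wedge b\big)=0\quad\text{on }U,
\end{equation}
and the same for $a''$. Hence $a=hb$ on $U$ for a complex function $h$.

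Next, let $\dot s\in C_c^{r+1}(U)$ satisfy $P\dot s=0$, and put $\dot\sigma=\dot s\Theta$. Lemma \ref{lem:alg}(i) gives $\dot\omega$ with $i\dot\omega\wedge b=D\dot\sigma$. For small $\tau$, the metric $\omega+\tau\dot\omega$ lies in $\mathcal M$ and is again a minimizer. By Lemma \ref{lem:pert}, the forms $a,a',a''$ extend to curves of null vectors, and these satisfy \eqref{eq:first}. We differentiate at $\tau=0$ and use $a\wedge b=0$. This shows that the derivative $\dot a$ equals $\dot hb$ on $U$ for some function $\dot h$.

\emph{The linearized systems.} If $a\in\cK_0$, differentiating the equations of $\cK$ gives, on $U$,
\begin{equation}\label{eq:sysK}
\db(\dot hb)+\bar\mu(\overline{\dot hb})=0,\qquad d(hD\dot\sigma+\dot h\beta)=0,\qquad P\dot s=0 .
\end{equation}
If $a\in\cC_0$, we get instead $\dot hb=\db f'$ and $hD\dot\sigma+\dot h\beta=D\sigma'$ for some $f',\sigma'$. Put
\[
\xi=\sigma'-h\dot\sigma,\qquad W\dot s=\big(\dot s\,\partial h+(\bar h-h)\bar{\dot s}\,\nu\big)\wedge\Theta .
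\]
Since $D(h\dot\sigma)=hD\dot\sigma+W\dot s$, we obtain
\begin{equation}\label{eq:sysC}
\begin{gathered}
\db f'=\dot hb,\qquad \db(\dot hb)=-\bar\mu\partial f',\qquad D\xi=\dot h\beta-W\dot s,\\
d(W\dot s)=d(\dot h\beta)-dD\xi,\qquad P\dot s=0 .
\end{gathered}
\end{equation}
By \eqref{eq:D}, both are first-order linear systems, in the unknowns $(\dot h,\dot s)$ and $(f',\dot h,\xi,\dot s)$ respectively. There are at most $8$ real unknowns. By elliptic regularity, the coefficients and our solutions are at least $C^{40}$.

\emph{Counting jets.} Consider the bundle map $(R_1,R_2)\mapsto R_1P_1^*+R_2P_2^*$ on pairs of scalar operators of order at most $4$. Its source has rank $2\binom84=140$ and its target has rank $\binom94=126$. On a smaller ball where it has constant rank, its kernel has a nowhere zero section $(R_1,R_2)$. Then $\dot s=R_1^*g+iR_2^*g$ solves $P\dot s=0$ for every real test function $g$.

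Shrink $U$ so that one of the $R_n^*$ has nowhere zero principal symbol. The jet of $R_n^*g$ at any point is then arbitrary. So the $29$-jets of solutions of our system at any $x\in U$ span a space of dimension at least $\binom{33}4$.

If the symbol of the system were injective at some covector at $x$, the $29$-jet of a solution would be determined by that of its restriction to a hyperplane. The dimension would be at most $8\binom{32}3<\binom{33}4$. Therefore the symbol is injective at no covector.

\emph{The symbols.} Take a real covector whose $(1,0)$-part $\zeta$ satisfies $\{\bar b,\zeta\}\ne0$, and a non-zero vector in the kernel of the symbol. The first equation of \eqref{eq:sysK}, or the first three of \eqref{eq:sysC}, show that only its $\dot s$-component $z$ is non-zero. The last equation gives $\Im(\{\bar b,\zeta\}z)=0$, so we may take $z=\overline{\{\bar b,\zeta\}}$. By \eqref{eq:D}, the remaining equation reads, respectively,
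\begin{align*}
\{\partial h,\zeta\}z+h\{\zeta,\nu\}\bar z-h\overline{\{\zeta,\nu\}}z&=0,\\
\{\zeta,\partial h\}z+(\bar h-h)\{\zeta,\nu\}\bar z&=0 .
\end{align*}
These identities hold for a dense set of $\zeta$, hence for all. Under $\zeta\mapsto e^{i\phi}\zeta$ the terms have distinct weights $0,2,-2$, so each of them vanishes. As $\nu\neq0$ and $b\neq0$, we get $h=0$ in the first case. In the second case $h$ is real and $\partial h=0$, so $h$ is a real constant.

By Aronszajn's theorem in the first case, and by Lemma \ref{lem:uc} in the second, the equality $a=hb_j$ extends to $\Omega_j^*$. This holds for every $j$, and $a=0$ on $E$.
\end{proof}

\begin{proposition}\label{prop:trans}
The metric $\omega$ is transverse and $\dim\cK(\omega)=N+\iota_J$.
\end{proposition}
\begin{proof}
By Aronszajn's theorem and Lemma \ref{lem:K0}, an element of $\cK$ that vanishes on an open subset of $E$ is zero. The same holds for an element that vanishes on an open subset of some $\Omega_j^*$. Indeed, it vanishes on $\Omega_j$, so near $\bar\Omega_j$ it solves the system for the smooth metric $\omega_0$. It therefore vanishes on an open subset of $E$.

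We show that $\cC=\cC_0$. Suppose that $b\in\cC$ has no zeros on a ball in $E$. Since $\dim\cK\ge N+\iota_J\ge2$, we can choose independent $a_1,a_2\in\cK$. Apply Lemma \ref{lem:pert} to all variations supported in the ball. By Lemma \ref{lem:alg}(iii), $a_1$ and $a_2$ are pointwise real multiples of $ib$ there. On a smaller ball, $a_1$ has no zeros and $a_2=ua_1$ with $u$ real. The equations of $\cK$ give
\[
\db u\wedge a_1=0,\qquad \partial u\wedge\omega\wedge a_1=0 .
\]
So $\db u$ is both parallel and orthogonal to $a_1$, and $u$ is constant. Then $a_2=ua_1$ on $M$, a contradiction. Thus $\cC=\R\langle b_1,\dots,b_N\rangle$, and Lemma \ref{lem:fred} gives the dimension of $\cK$.

To prove transversality, let $a_1,\dots,a_N\in\cK$ satisfy $\sum_jB_{\dot\omega}(a_j,b_j)=0$ for all smooth $\dot\omega$. We must show that each $a_j$ is zero. The $b_j$ have disjoint supports, so $a_j=iub_j$ on $\Omega_j^*$ with $u$ real. Since $a_j\in Z$, every $s\in C^\infty_c(\Omega_j^*)$ satisfies
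\[
0=\Re\int\bar a_j\wedge D(s\Theta)=\int u\,Ps\;\bar\Theta\wedge\Theta .
\]
By Proposition \ref{prop:local}(ii), $u$ vanishes on an open set. Hence $a_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemmas \ref{lem:h3} and \ref{lem:fred},
\[
h^3_{d+d^c}=\iota_J+\dim\cC(\omega)\ge\max\{0,\iota_J\}.
\]
If $J$ is integrable, then $Y\subseteq Z$, so $\cC(\omega)=0$. This proves (i).

If $J$ is not integrable, Propositions \ref{prop:trans} and \ref{prop:smooth} realize every integer between $\max\{0,\iota_J\}$ and $N+\iota_J$, for all large $N$. The set of minimizing metrics is open by semicontinuity. On the segment joining any metric to a minimizer, the operators $B_\omega\colon Z\to Y^*$ form an analytic Fredholm family. The kernel then has minimal dimension outside a finite set, which proves density.
\end{proof}

\begin{remark}
Almost K\"ahler metrics give $h^3_{d+d^c}=b_1$ by \cite{ST1}. Theorem \ref{thm:A} shows that this is also the generic value exactly when $b_1=0$ or $h^-_J=b^+-1$.
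\end{remark}

\section{The numbers $h^k_{d+d^c}$ in higher dimension}\label{sec:high}

In this section we deduce Theorem \ref{thm:B}. Independence in the listed cases is proved in \cite{ST1,ST2}, and the case $(m,k)=(2,3)$ is Theorem \ref{thm:A}. The remaining cases follow from the next result.

\begin{theorem}
Let $(M,J)$ be a compact non-integrable almost complex $4$-manifold, and let $T$ be a complex torus of dimension $m-2\ge1$. On $M\times T$, the number $h^k_{d+d^c}$ is unbounded for $3\le k\le2m-1$, and it depends on the metric for $k=2$.
\end{theorem}
\begin{proof}
Let $g$ be a product metric, flat on $T$. If $\beta\in\cH^3_{d+d^c}(M)$ and $\gamma$ is a constant $(k-3)$-form on $T$, then $\beta\wedge\gamma\in\cH^k_{d+d^c}$. So the first claim follows from Theorem \ref{thm:A}.

Suppose that $h^2_{d+d^c}$ is metric independent. Let $\mathcal Z$ be the space of complex $2$-forms that are $d$-closed and $d^c$-closed. For a real function $\varphi$, the harmonic $2$-forms of $(1+\tau\varphi)^{1/(m-2)}g$ are the $\alpha\in\mathcal Z$ with $(dd^c)^*((1+\tau\varphi)\alpha)=0$, where the adjoint is taken for $g$. Kernels of constant dimension of a smooth family of elliptic Laplacians vary smoothly \cite{KS}. We differentiate a curve of harmonic forms through the K\"ahler form $\omega_T$ of $T$, and obtain
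\[
\pm\Delta_T\varphi=(dd^c)^*(\varphi\,\omega_T)\in(dd^c)^*\mathcal Z .
\]
Let $\chi$ be a non-trivial character of $T$, and let $\mathcal Z_\chi$ be the corresponding isotypic component. Since $\varphi$ is arbitrary, $(dd^c)^*$ maps $\mathcal Z_\chi$ onto $C^\infty(M,\C)\chi$.

Now $\mathcal Z$ is the sum of the closed anti-invariant forms and the closed $(1,1)$-forms. The first summand is finite-dimensional, because $d$ has injective symbol on anti-invariant forms. Let $\alpha\in\mathcal Z_\chi$ be of type $(1,1)$. Choose a constant $(1,0)$-field $V$ on $T$ with $V\chi=\chi$, so that $\bar V\chi=-\chi$. Cartan's formula gives $\alpha=d\gamma$ for the $(0,1)$-form $\gamma=\iota_V\alpha$, and
\[
-\gamma=d\iota_{\bar V}\gamma+\iota_{\bar V}\alpha .
\]
The $(0,1)$-part shows that $\gamma=\db(u\chi)$ with $u\in C^\infty(M,\C)$. Since $\alpha$ has type $(1,1)$, we get $\alpha=\partial\db(u\chi)$ and $\bar\mu\partial u=0$.

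The condition $\bar\mu\partial u=0$ has infinite codimension, because $J$ is not integrable. The operator $u\mapsto\chi^{-1}(dd^c)^*\partial\db(u\chi)$ is elliptic on $M$, so it has finite-dimensional kernel. Hence $(dd^c)^*\mathcal Z_\chi$ has infinite codimension in $C^\infty(M,\C)\chi$, a contradiction.
\end{proof}

\begin{thebibliography}{CdV}
\bibitem[Ar]{Ar} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957).
\bibitem[CdV]{CdV} Y. Colin de Verdi\`ere, \emph{Sur une hypoth\`ese de transversalit\'e d'Arnold}, Comment. Math. Helv. 63 (1988).
\bibitem[Gr]{Gr} M. Gromov, \emph{Partial Differential Relations}, Springer, 1986.
\bibitem[Hi]{Hi} F. Hirzebruch, \emph{Some problems on differentiable and complex manifolds}, Ann. of Math. 60 (1954).
\bibitem[Ho]{Ho} T. Holt, \emph{Bott-Chern and $\db$ harmonic forms on almost Hermitian 4-manifolds}, arXiv:2111.00518.
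\bibitem[HZ1]{HZ1} T. Holt and W. Zhang, \emph{Harmonic forms on the Kodaira-Thurston manifold}, arXiv:2001.10962.
\bibitem[HZ2]{HZ2} T. Holt and W. Zhang, \emph{Almost K\"ahler Kodaira-Spencer problem}, arXiv:2010.12545.
\bibitem[KS]{KS} K. Kodaira and D. C. Spencer, \emph{On deformations of complex analytic structures, III}, Ann. of Math. 71 (1960).
\bibitem[Mi]{Mi} K. Miller, \emph{Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients}, Arch. Rational Mech. Anal. 54 (1974).
\bibitem[Pl]{Pl} A. Pli\'s, \emph{On non-uniqueness in Cauchy problem for an elliptic second order differential equation}, Bull. Acad. Polon. Sci. 11 (1963).
\bibitem[ST1]{ST1} L. Sillari and A. Tomassini, \emph{On Bott-Chern and Aeppli cohomologies of almost complex manifolds and related spaces of harmonic forms}, arXiv:2303.17449.
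\bibitem[ST2]{ST2} L. Sillari and A. Tomassini, \emph{On the spaces of $(d+d^c)$-harmonic forms and $(d+d^\Lambda)$-harmonic forms on almost Hermitian manifolds and complex surfaces}, Rev. Mat. Iberoam. (2024), doi:10.4171/RMI/1492.
\bibitem[ST3]{ST3} L. Sillari and A. Tomassini, \emph{On Kodaira-Spencer's problem on almost Hermitian 4-manifolds} (cited from memory; not used in the proofs).
\end{thebibliography}

\end{document}
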